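\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tdir}{\mathcal{T}_{dir}}
\newcommand{\Tpair}{\mathcal{T}_{pair}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{An elementary tangency bound for well-spaced circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Maldague and Ortiz used refined decoupling for the light cone to
bound the number of rich tangency rectangles of $N$ well-spaced circles, and
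deduced that such circles have $O_\e(N^{25/18+\e})$ sites of internal
tangency. We give a short proof of both results without Fourier analysis.
One inequality compares the distribution of points among lightplanks with
their distribution among cubes of three sizes, and iterating it produces a
random walk on the sizes. The argument gives a stronger rectangle estimate,
and it lowers the exponent $25/18$ to the conjectured value $4/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Internal tangencies of circles}
The following question goes back to Wolff's survey \cite{W99}.

\begin{prob}\label{prob}
Given a family $\cC$ of $N$ circles in the plane with no three tangent at one
point, how large can the set $\Tpair(\cC)$ of internally tangent pairs be?
\end{prob}

We count something that needs no non-degeneracy assumption. Let $\Tdir(\cC)$
be the set of \emph{directed sites}: pairs $(p,e)\in\R^2\times S^1$ such that
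at least two circles of $\cC$ pass through $p$ with outer normal $e$. There
are at most $|\Tdir(\cC)|$ points of internal tangency, and in the setting of
Problem~\ref{prob} we have $|\Tpair(\cC)|\le2|\Tdir(\cC)|$.

Wolff obtained the bound $O_\e(N^{3/2+\e})$ for Problem~\ref{prob}.
Ellenberg, Solymosi and Zahl \cite[Theorem 1]{ESZ} showed that any $N$
circles satisfy
\begin{equation}\label{eq:ESZ}
|\Tdir(\cC)|\lesssim N^{3/2}.
\end{equation}
A lattice example of Schlag \cite{S} suggests that the right exponent is
$4/3$. Maldague and Ortiz \cite[Theorem 1.1]{MO} reached $25/18+\e$ for the
following class of families.

\begin{definition}
For $x=(z,r)\in\R^2\times(0,\infty)$, let $C_x$ be the circle with center $z$
and radius $r$, and put $\cC_X=\{C_x:x\in X\}$. We call $X$
\emph{well-spaced} if it is a maximal $\rho$-separated subset of
$[0,1]^2\times[1,2]$ for some $\rho\in(0,1)$. In that case
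$|X|\sim\rho^{-3}$.
\end{definition}

We prove their theorem with $4/3$ in place of $25/18$.

\begin{thm}\label{thm:tang}
Let $\e>0$ and $\rho\in(0,1)$. If $X\subset[0,1]^2\times[1,2]$ is
$\rho$-separated, then
\[
|\Tdir(\cC_X)|\lesssim_\e\rho^{-1-\e}|X|.
\]
In particular, $|\Tdir(\cC_X)|\lesssim_\e|X|^{4/3+\e}$ for well-spaced $X$.
The same bounds hold for $|\Tpair(\cC_X)|$ if no three of the circles are
tangent at one point.
\end{thm}

\subsection{From tangencies to rectangles}
The main estimate of \cite{MO} concerns a continuum version of
Problem~\ref{prob}, introduced in \cite{W00}. For a $\tau^2\times\tau$
rectangle $\Omega\subset\R^2$, put
\[
X_\Omega=\{x\in X:\Omega\subset\mathcal N_{10\tau^2}(C_x)\}.
\]
We call $\Omega$ \emph{$\mu$-rich} if $|X_\Omega|\ge\mu$. Two rectangles are
\emph{comparable} if each lies in the concentric $10$-fold dilate of the
other.

\begin{thm}\label{thm:rect}
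Let $\e>0$ and $\tau\in(0,1)$. Suppose that $X\subset[0,1]^2\times[1,2]$ has
at most $M$ points in any ball of radius $\tau$, and let $\cR$ be a family of
pairwise incomparable $\tau^2\times\tau$ rectangles. Then
\begin{equation}\label{eq:moment}
\sum_{\Omega\in\cR}|X_\Omega|^q\lesssim_\e\tau^{-1-\e}M^{q-1}|X|,
\qquad 1\le q\le\tfrac32.
\end{equation}
In particular, if $X$ is well-spaced, $\tau\in[|X|^{-1/3},1)$, and every
$\Omega\in\cR$ is $\mu$-rich, then
\begin{equation}\label{eq:MO}
\mu^{4/3}|\cR|\lesssim_\e|X|^{4/3+\e}.
\end{equation}
\end{thm}

Estimate \eqref{eq:MO} is \cite[Theorem 1.2]{MO}. It is the case $q=4/3$ of
\eqref{eq:moment}, because its hypotheses allow $M\lesssim\tau^3|X|$ and give
$\tau^{-\e}\le|X|^{\e}$.

\subsection{A random walk on scales and the proof of
Theorem~\ref{thm:rect}}
As in \cite{W00,MO}, we view circles as points of $\R^3$ and rectangles as
boxes tangent to the light cone, called \emph{lightplanks}. Maldague and Ortiz
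count the resulting incidences with a high--low decomposition, a stopping
time, and a refined decoupling theorem which they derive from
Bourgain--Demeter decoupling \cite{BD}. Xie's recent treatment of these
incidences \cite{X} also rests on refined decoupling.

We work with the sum of the $3/2$-th powers of the numbers of points in the
cells of a partition, which we call its energy. We show that the energy of
$K^{-1}\times1\times K$ lightplanks, averaged over directions, is at most a
constant times the geometric mean of the energies of cubes of sides $K^{-1}$,
$1$ and $K$. After rescaling, this lets us make a lightplank rounder by a
factor $K$, provided that we multiply its size by a random one of
$K^{-1},1,K$. The changes of size mostly cancel, so lightplanks are controlled
by cubes of the same volume.

Apart from H\"older's inequality, the proof of Theorem~\ref{thm:rect} uses two
classical facts, once each. They are the Loomis--Whitney inequality \cite{LW}
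in its functional form,
\begin{equation}\label{eq:LW}
\int_{\R^3}F_1(a_2,a_3)F_2(a_1,a_3)F_3(a_1,a_2)\,da
\le\prod_{i=1}^3\|F_i\|_{L^2(\R^2)}\qquad(F_i\ge0),
\end{equation}
and the Hardy--Littlewood--Sobolev inequality on the line
\cite[Theorem 4.3]{LL},
\begin{equation}\label{eq:HLS}
\big\|h*|\cdot|^{-3/4}\big\|_{L^4(\R)}\lesssim\|h\|_{L^2(\R)}.
\end{equation}

Several ingredients have precedents. The closest relative of our three-scale
inequality is the subcritical multislicing estimate of B\'enard and He
\cite{BH}. They compare covering numbers by anisotropic boxes with a geometric
mean of covering numbers by balls, using submodularity to reduce to
projections. Our reduction of planks to tubes and slabs is a moment version of
that idea, with no exceptional set. The tube estimate is a discrete form of
the known $L^{3/2}\to L^2$ bound for the X-ray transform along light rays
(see \cite{GS,CE}), and the use of a Vandermonde determinant and fractional
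integration in its proof is familiar from restriction theory for curves
\cite{C}. Rescaling the cone in many small steps is standard in decoupling
\cite{BD}. Finally, Theorem~\ref{thm:tang} is deduced by applying an $N^{3/2}$
bound inside each lightplank, as in \cite{MO}.

\subsection{Outline of the paper}
Section~\ref{sec:planks} derives Theorems~\ref{thm:tang} and~\ref{thm:rect}
from the three-scale inequality, which is proved in Section~\ref{sec:three}.
Section~\ref{sec:sharp} checks that $4/3$ is the best exponent for directed
sites. Appendix~\ref{app} recalls the short proof of \eqref{eq:ESZ}.

\subsection{Notation}
The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute
unless a subscript shows a dependence. In particular they never depend on the
step size $K$. The $\delta$-neighborhood of a set $A$ is
$\mathcal N_\delta(A)$. When a finite set $X$ is fixed, we write
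$\nu(A)=|X\cap A|$.

\section{Estimates for lightplanks and tangency rectangles}\label{sec:planks}

We identify $x=(z,r)\in\R^3$ with the polynomial
\[
x(t)=(1-t^2)z_1+2tz_2+(1+t^2)r.
\]
This is a linear isomorphism onto the polynomials of degree at most $2$. Cubes
and volumes in $\R^3$ will refer to the coordinates $(x(0),x'(0),x'')$. The
unit vector $e(t)=(1-t^2,2t)/(1+t^2)$ sweeps out the first quadrant of $S^1$
as $t$ runs over $[0,1]$, and direct computation gives
\begin{equation}\label{eq:jet}
x(t)=(1+t^2)\,(z+re(t))\cdot e(t),\qquad x'(t)=(z+re(t))\cdot(-2t,2).
\end{equation}
Thus the pair $(x(t),x'(t))$ encodes the point $z+re(t)$ at which $C_x$ has
outer normal $e(t)$.

\begin{definition}
For $t\in[0,1]$, $0<\sigma\le1$ and $\lambda>0$, let $\cP_t(\sigma,\lambda)$
be the partition of $\R^3$ into the level sets of the \emph{label}
\[
x\longmapsto\left(\Big\lfloor\frac{x(t)}{\lambda\sigma}\Big\rfloor,\
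\Big\lfloor\frac{x'(t)}{\lambda}\Big\rfloor,\
\Big\lfloor\frac{x''}{\lambda/\sigma}\Big\rfloor\right)\in\mathbb Z^3.
\]
Its cells are our $\lambda\sigma\times\lambda\times\lambda/\sigma$
lightplanks. Let $\cQ_\lambda=\cP_0(1,\lambda)$ be the grid of cubes of side
$\lambda$. Given a finite nonempty $X\subset\R^3$, define the \emph{energy} of
a partition $\cD$, and the mean energy of lightplanks, by
\[
E(\cD)=\sum_{D\in\cD}\nu(D)^{3/2},\qquad
\Phi(\sigma,\lambda)=\int_0^1E(\cP_t(\sigma,\lambda))\,dt.
\]
We write $E_X$ and $\Phi_X$ when the set needs to be specified.
\end{definition}

We will use two simple properties.
\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item\label{E1} \textbf{Comparison.} If each cell of $\cD$ meets at most $A$
cells of $\cD'$, then
\[
E(\cD)\le A^{1/2}\sum_{D\in\cD}\sum_{D'\in\cD'}\nu(D\cap D')^{3/2}
\le A^{1/2}E(\cD').
\]
The first step is H\"older's inequality, and the second uses
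$\sum a_i^{3/2}\le(\sum a_i)^{3/2}$.
\item\label{E2} \textbf{Nearby directions.} Let $|t-s|\le\sigma$. If $x,y$ lie
in one cell of $\cP_s(\sigma,\lambda)$, Taylor's formula gives
$|(x-y)(t)|\le3\lambda\sigma$ and $|(x-y)'(t)|\le2\lambda$. So this cell meets
$O(1)$ cells of $\cP_t(\sigma,\lambda)$, and
$E(\cP_s(\sigma,\lambda))\sim E(\cP_t(\sigma,\lambda))$.
\end{enumerate}

The three-scale inequality, Theorem~\ref{thm:three} below, says that for every
finite nonempty $X$ and every integer $K\ge2$,
\begin{equation}\label{eq:three}
\Phi(K^{-1},1)\lesssim
\big(E(\cQ_{1/K})\,E(\cQ_1)\,E(\cQ_K)\big)^{1/3}.
\end{equation}

\vspace{1mm}\noindent\textbf{Why small steps help:}
Suppose $X$ is well-spaced, $|X|=N$ and $\tau=N^{-1/3}$. We will bound the
number of directed sites by $\tau^{-1}\Phi(\tau,\tau)$. A single use of
\eqref{eq:three}, with $K\sim\tau^{-1}$, gives
$\Phi(\tau,\tau)\lesssim(N\cdot N\cdot N^{3/2})^{1/3}$, which only recovers
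$N^{3/2}$. The loss comes from the largest cubes. Two steps with
$K\sim\tau^{-1/2}$ reach those cubes with probability $1/9$ rather than $1/3$,
and give $N^{13/9}$. With $m$ steps the exponent is $4/3+O(m^{-1/2})$. Here is
the precise statement.

\begin{thm}\label{thm:main}
For every $\e>0$, every finite nonempty $X\subset\R^3$, and all
$0<\sigma\le1$ and $\lambda>0$,
\[
\Phi(\sigma,\lambda)\lesssim_\e\sigma^{-\e}E(\cQ_\lambda).
\]
\end{thm}

\begin{proof}
\textbf{Rescaling.} Suppose first that $1/\sigma$ is an integer, and divide
$[0,1]$ into intervals $I=[s,s+\sigma]$. For each $I$, consider the linear
bijection $x\mapsto\tilde x$ given by
$\tilde x(u)=x(s+\sigma u)/(\lambda\sigma)$. With $t=s+\sigma u$, we have
\[
\tilde x(u)=\frac{x(t)}{\lambda\sigma},\qquad
\tilde x'(u)=\frac{x'(t)}{\lambda},\qquad
\tilde x''=\frac{x''}{\lambda/\sigma}.
\]
So this map carries $\cP_t(\sigma/K,\lambda)$ to $\cP_u(K^{-1},1)$, and
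$\cP_s(\sigma,K^j\lambda)$ to $\cQ_{K^j}$. Applying \eqref{eq:three} to the
image of $X$, and then \ref{E2}, we get
\begin{align*}
\int_IE(\cP_t(\sigma/K,\lambda))\,dt
&\lesssim\sigma\prod_{j=-1}^1E(\cP_s(\sigma,K^j\lambda))^{1/3}\\
&\lesssim\prod_{j=-1}^1\Big(\int_IE(\cP_t(\sigma,K^j\lambda))\,dt\Big)^{1/3}.
\end{align*}
Summing over $I$ with H\"older's inequality gives an absolute constant $C_0$
such that
\begin{equation}\label{eq:step}
\log\Phi(\sigma/K,\lambda)\le\log C_0
+\frac13\sum_{j=-1}^1\log\Phi(\sigma,K^j\lambda).
\end{equation}

\textbf{The random walk.} Let $Z_m$ be the sum of $m$ independent random
variables, each uniform on $\{-1,0,1\}$. By \eqref{eq:step} and induction on
$m$,
\[
\log\Phi(K^{-m},\lambda)\le m\log C_0+\mathbb E\log\Phi(1,K^{Z_m}\lambda).
\]
For $j\in\mathbb Z$, a cube of $\cQ_{K^j\lambda}$ meets at most $K^{3|j|}$
cubes of $\cQ_\lambda$. Hence
$\Phi(1,K^j\lambda)\lesssim K^{3|j|/2}E(\cQ_\lambda)$ by \ref{E2} and
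\ref{E1}. Since $\mathbb E|Z_m|\le(\mathbb EZ_m^2)^{1/2}\le\sqrt m$, we obtain
\[
\Phi(K^{-m},\lambda)\lesssim C_0^m\,K^{3\sqrt m/2}\,E(\cQ_\lambda).
\]
Fix $K=K(\e)$ with $C_0\le K^{\e/2}$. The right side is then
$\lesssim_\e K^{\e m}E(\cQ_\lambda)$, which proves the theorem for
$\sigma=K^{-m}$. If $K^{-m-1}<\sigma\le K^{-m}$, each cell of
$\cP_t(\sigma,\lambda)$ meets $O(K)$ cells of $\cP_t(K^{-m},\lambda)$, so the
general case follows from \ref{E1}.
\end{proof}

It remains to translate Theorem~\ref{thm:main} back to the plane. Rotations by
right angles about $(\frac12,\frac12)$ preserve the hypotheses of
Theorems~\ref{thm:tang} and~\ref{thm:rect}. We may therefore treat the four
quadrants of normal directions separately, and consider only the normals
$e(t)$ with $t\in[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $\Omega\in\cR$ have center $c$, let $e$ be a unit vector along its short
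side, and let $(z,r)\in X_\Omega$. The points $c$ and
$c\pm\frac\tau2e^\perp$ have squared distance $r^2+O(\tau^2)$ from $z$. It
follows that $(c-z)\cdot e^\perp=O(\tau)$, and then that
$|(c-z)\cdot e|=r+O(\tau^2)$. So for one of the two choices of $e$,
\begin{equation}\label{eq:touch}
|z+re-c|\lesssim\tau,\qquad|(z+re-c)\cdot e|\lesssim\tau^2.
\end{equation}
Split each $X_\Omega$ in two according to this choice, and sort the parts by
the quadrant of $e$. At the cost of a constant factor, we may replace
$X_\Omega$ by one part and assume that \eqref{eq:touch} holds throughout it
with $e=e(t_\Omega)$, where $t_\Omega\in[0,1]$. For $t\in[0,1]$, let
$\cR_t=\{\Omega\in\cR:|t_\Omega-t|\le\tau\}$. We claim that
\begin{enumerate}[label=(\roman*)]
\item if $\Omega\in\cR_t$, then $X_\Omega$ meets $O(1)$ cells of
$\cP_t(\tau,\tau)$;
\item each $x\in X$ belongs to $X_\Omega$ for $O(1)$ rectangles
$\Omega\in\cR_t$.
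\end{enumerate}

By \eqref{eq:jet} and \eqref{eq:touch}, the quantities $x(t_\Omega)$,
$x'(t_\Omega)$ and $x''$ vary by $O(\tau^2)$, $O(\tau)$ and $O(1)$ over
$X_\Omega$. Together with \ref{E2}, this gives (i). For (ii), note that
$|e(t)-e(t_\Omega)|\le2\tau$ and $e(t)\cdot e(t_\Omega)=1-O(\tau^2)$, so
\eqref{eq:touch} also holds with $e=e(t)$. For fixed $x$ and $t$, the triples
\[
\big(\tau^{-2}c\cdot e(t),\ \tau^{-1}c\cdot e(t)^\perp,\ \tau^{-1}t_\Omega\big)
\]
of the rectangles in question therefore lie in a set of diameter $O(1)$. Two
rectangles whose triples are within distance $1/10$ are comparable, and (ii)
follows.

Arguing as in \ref{E1}, we get from (i) and (ii) that
\[
\sum_{\Omega\in\cR_t}|X_\Omega|^{3/2}
\lesssim\sum_{P\in\cP_t(\tau,\tau)}\sum_{\Omega\in\cR_t}|X_\Omega\cap P|^{3/2}
\lesssim E(\cP_t(\tau,\tau)).
\]
Each $\Omega$ belongs to $\cR_t$ for a set of $t\in[0,1]$ of measure at least
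$\tau$. Integrating in $t$ and applying Theorem~\ref{thm:main} gives
\[
\sum_{\Omega\in\cR}|X_\Omega|^{3/2}\lesssim\tau^{-1}\Phi(\tau,\tau)
\lesssim_\e\tau^{-1-\e}E(\cQ_\tau)\lesssim\tau^{-1-\e}M^{1/2}|X|.
\]
Integrating (ii) gives $\sum_\Omega|X_\Omega|\lesssim\tau^{-1}|X|$. These are
the cases $q=3/2$ and $q=1$ of \eqref{eq:moment}, and H\"older's inequality
gives the rest.
\end{proof}

\begin{remark}
The same proof covers the lightplank formulation of \eqref{eq:MO} in
\cite[Theorem 2.1]{MO}, after dilating by $1/R$ and taking $\tau=R^{-1/2}$.
There $\Omega$ is a $\tau^2\times\tau\times1$ box whose first two sides are
parallel to $(e,1)$ and $(e^\perp,0)$, and $X_\Omega$ is the set of points of
$X$ within $O(\tau^2)$ of it. Property (i) holds because, for $e=e(t)$,
\[
x(t)=(1+t^2)(z\cdot e+r),\qquad x'(t)=2t(z\cdot e+r)+2z\cdot e^\perp.
\]
Property (ii) follows from the same packing argument, applied to $t_\Omega$
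and the three coordinates of the center of the box.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tang}]
Fix $t\in[0,1]$, and suppose that $C_x$ and $C_y$ share a directed site
$(p,e(s))$ with $|s-t|\le\rho$. By \eqref{eq:jet}, the polynomial $x-y$ has a
double zero at $s$. Its second derivative is $O(1)$, so
$|(x-y)(t)|\lesssim\rho^2$ and $|(x-y)'(t)|\lesssim\rho$. Hence $x$ and $y$
lie in cells $P,P'\in\cP_t(\rho,\rho)$ whose labels differ by $O(1)$. Apply
\eqref{eq:ESZ} to $X\cap(P\cup P')$ for each such pair of cells. Each cell
occurs in $O(1)$ pairs, so the number of directed sites with $|s-t|\le\rho$ is
\[
\lesssim\sum_{(P,P')}\big(\nu(P)+\nu(P')\big)^{3/2}
\lesssim E(\cP_t(\rho,\rho)).
\]
Now integrate in $t$. By Theorem~\ref{thm:main}, the number of directed sites
with normal in the first quadrant is
\[
\lesssim\rho^{-1}\Phi(\rho,\rho)\lesssim_\e\rho^{-1-\e}E(\cQ_\rho)
\lesssim\rho^{-1-\e}|X|.\qedhere
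\]
\end{proof}

\section{The three-scale inequality}\label{sec:three}

Throughout this section, $X\subset\R^3$ is an arbitrary finite nonempty set.

\begin{thm}[Three-scale inequality]\label{thm:three}
For every integer $K\ge2$,
\[
\Phi(K^{-1},1)\lesssim\big(E(\cQ_{1/K})\,E(\cQ_1)\,E(\cQ_K)\big)^{1/3}.
\]
\end{thm}

A $K^{-1}\times1\times K$ lightplank lies in a tube of unit width, and it
meets each unit cube in a slab of thickness about $K^{-1}$. We first estimate
tubes and slabs, and then combine the two estimates by Cauchy--Schwarz.

\subsection{Tubes and slabs (Proof of Theorem~\ref{thm:three}, part 1/2)}
Put $\pi_tx=(x(t),x'(t))$. Let $\mathbb T_t$ be the partition of $\R^3$ into
\emph{tubes}, the level sets of the label
$(\lfloor x(t)\rfloor,\lfloor x'(t)\rfloor)$. For $t\in[0,1]$ and $Q\in\cQ_1$,
define
\[
h(t)=\Big(\sum_{T\in\mathbb T_t}\nu(T)^2\Big)^{1/2},\qquad
W(Q)=\int_0^1\sum_{\substack{T\in\mathbb T_t\\T\cap Q\ne\emptyset}}\nu(T)\,dt,
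\]
and set $h=0$ outside $[0,1]$. For $t\in[0,1]$ and $L\ge1$ we have
\begin{equation}\label{eq:pairs}
\#\{(x,y)\in X^2:|(x-y)(t)|\le8,\ |(x-y)'(t)|\le L\}\lesssim L\,h(t)^2.
\end{equation}
Indeed, the labels of $x$ and $y$ differ by one of $O(L)$ vectors, and by
Cauchy--Schwarz each vector accounts for at most $h(t)^2$ pairs.

\begin{prop}[Tubes]\label{prop:tube}
$\|W\|_{\ell^3(\cQ_1)}\lesssim\|h\|_2\lesssim E(\cQ_1)^{2/3}$.
\end{prop}

\begin{proof}
For $w\in\R^2$, let $g_t(w)=\#\{y\in X:|\pi_ty-w|_\infty\le4\}$. Expanding the
square and using \eqref{eq:pairs} with $L=8$ gives $\|g_t\|_2\lesssim h(t)$.
If $x\in Q$ and $y$ lies in a tube of $\mathbb T_t$ that meets $Q$, then
$|\pi_ty-\pi_tx|_\infty\le4$ by \ref{E2}. So $W(Q)\le\int_0^1g_t(\pi_tx)\,dt$
for all $x\in Q$, and therefore
\[
\sum_QW(Q)^3\le6\iiint_{0<t_1<t_2<t_3<1}
\Big(\int_{\R^3}\prod_{i=1}^3g_{t_i}(\pi_{t_i}x)\,dx\Big)\,dt_1\,dt_2\,dt_3.
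\]
In the inner integral, substitute $x(t)=\frac12\sum_{j=1}^3a_j(t-t_j)^2$. The
Jacobian has absolute value
\[
J=\tfrac12(t_2-t_1)(t_3-t_2)(t_3-t_1)\ge(t_2-t_1)^{3/2}(t_3-t_2)^{3/2}.
\]
The vector
$\pi_{t_i}x=\sum_{j\ne i}a_j\big(\frac12(t_i-t_j)^2,\,t_i-t_j\big)$ does not
depend on $a_i$. As a linear function of the other two variables it has
determinant $\pm J$. By \eqref{eq:LW}, the inner integral is at most
\[
J\prod_{i=1}^3J^{-1/2}\|g_{t_i}\|_2
\lesssim\frac{h(t_1)h(t_2)h(t_3)}{(t_2-t_1)^{3/4}(t_3-t_2)^{3/4}}.
\]
Integrate in $t_1$ and $t_3$, and apply Cauchy--Schwarz and \eqref{eq:HLS}:
\[
\sum_QW(Q)^3\lesssim\int_\R h\,\big(h*|\cdot|^{-3/4}\big)^2
\le\|h\|_2\,\big\|h*|\cdot|^{-3/4}\big\|_4^2\lesssim\|h\|_2^3.
\]
This is the first inequality. The second follows from it, since $\|h\|_2$ is
finite and
\[
\|h\|_2^2=\sum_Q\int_0^1\sum_{T\in\mathbb T_t}\nu(T\cap Q)\nu(T)\,dt
\le\sum_Q\nu(Q)W(Q)\le E(\cQ_1)^{2/3}\|W\|_{\ell^3}.\qedhere
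\]
\end{proof}

\begin{prop}[Slabs]\label{prop:slab}
For every $\lambda>0$,
\[
\int_0^1\#\{(x,y)\in X^2:|(x-y)(t)|\le\lambda\}\,dt
\lesssim|X|\,E(\cQ_\lambda)^{2/3}.
\]
\end{prop}

\begin{proof}
After dilating $X$, we may take $\lambda=1$. Let $L=|X|E(\cQ_1)^{-2/3}$, and
note that $L\ge1$. By \eqref{eq:pairs} and Proposition~\ref{prop:tube}, the
triples $(x,y,t)$ with $|(x-y)'(t)|\le L$ contribute $O(LE(\cQ_1)^{4/3})$. A
polynomial $d$ of degree at most $2$ is monotone on each of two half-lines
covering $\R$, so the set $\{t:|d(t)|\le1,\ |d'(t)|>L\}$ has measure at most
$4/L$. The remaining triples thus contribute at most $4|X|^2/L$. Both
contributions are $O(|X|E(\cQ_1)^{2/3})$.
\end{proof}

\subsection{Lightplanks (Proof of Theorem~\ref{thm:three}, part 2/2)}
In the sums below, $P$ ranges over $\cP_t(K^{-1},1)$ and $Q$ over $\cQ_1$.
Write
\[
\nu(P)^{3/2}=\sum_Q\nu(P\cap Q)\,\nu(P)^{1/2},
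\]
and apply Cauchy--Schwarz in $(t,P)$ for each fixed $Q$. This gives
\[
\Phi(K^{-1},1)\le\sum_Q\Big(\int_0^1\sum_P\nu(P\cap Q)^2\,dt\Big)^{1/2}
\Big(\int_0^1\sum_{P:\,P\cap Q\ne\emptyset}\nu(P)\,dt\Big)^{1/2}.
\]
Two points $x,y$ of the same $P$ satisfy $|(x-y)(t)|\le1/K$. By
Proposition~\ref{prop:slab} for the set $X\cap Q$, the first integral is
$\lesssim\nu(Q)E_{X\cap Q}(\cQ_{1/K})^{2/3}$. Since $K$ is an integer, each
$P$ lies in a tube of $\mathbb T_t$, so the second integral is at most $W(Q)$.
The grids $\cQ_{1/K}$, $\cQ_1$ and $\cQ_K$ are nested for the same reason.
H\"older's inequality with exponents $2,3,6$ and Proposition~\ref{prop:tube}
now give
\begin{equation}\label{eq:local}
\begin{aligned}
\Phi(K^{-1},1)
&\lesssim\sum_Q\nu(Q)^{1/2}\,E_{X\cap Q}(\cQ_{1/K})^{1/3}\,W(Q)^{1/2}\\
&\le|X|^{1/2}\,E(\cQ_{1/K})^{1/3}\,\|W\|_{\ell^3}^{1/2}\\
&\lesssim\big(|X|^{3/2}\,E(\cQ_{1/K})\,E(\cQ_1)\big)^{1/3}.
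\end{aligned}
\end{equation}

Finally we replace $|X|^{3/2}$ by $E(\cQ_K)$. Each $P$ lies in a cell of
$\cP_t(1,K)$, so by \ref{E2} it meets $O(1)$ cubes $B\in\cQ_K$. Applying
\eqref{eq:local} to each nonempty $X\cap B$, we get
\begin{align*}
\Phi_X(K^{-1},1)&\lesssim\sum_B\Phi_{X\cap B}(K^{-1},1)\\
&\lesssim\sum_B\big(\nu(B)^{3/2}\,E_{X\cap B}(\cQ_{1/K})\,
E_{X\cap B}(\cQ_1)\big)^{1/3}.
\end{align*}
By H\"older's inequality, the last sum is at most
$\big(E(\cQ_K)E(\cQ_{1/K})E(\cQ_1)\big)^{1/3}$. \qed

\section{Sharpness}\label{sec:sharp}

Schlag's lattice example \cite{S} shows that the exponent $4/3$ for directed
sites in Theorem~\ref{thm:tang} cannot be lowered.

\begin{prop}
For large $n$, the well-spaced set
$X=(\frac1n\mathbb Z)^3\cap([0,1]^2\times[1,2])$ satisfies
$|\Tdir(\cC_X)|\gtrsim|X|^{4/3}$.
\end{prop}

\begin{proof}
The number of primitive Pythagorean triples with hypotenuse at most $n$ is
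asymptotic to a positive multiple of $n$ \cite{L}. So there are $\gtrsim n$
such triples $(a,b,c)$ with $n/4\le c\le n/2$, and they give distinct unit
vectors $e=(a,b)/c$. Fix one, and put $v=(-a,-b,c)/n$. Two points $(z,r)$ of
$X$ have the same value of $z+re$ exactly when they differ by an integer
multiple of $v$. Each value is therefore taken at most $5$ times. Since
$\gtrsim n^3$ points $x\in X$ have $x+v\in X$, there are $\gtrsim n^3$
directed sites with normal $e$, and $\gtrsim n^4$ in all.
\end{proof}

\appendix
\section{The $N^{3/2}$ bound for arbitrary circles}\label{app}

For the reader's convenience we prove \eqref{eq:ESZ}, by a variant of the
polynomial argument of \cite{ESZ}. It is needed only for
Theorem~\ref{thm:tang}.

\begin{proof}[Proof of \eqref{eq:ESZ}]
By \eqref{eq:jet}, the directed sites with normal in the first quadrant give
distinct points of $\R^3$, each lying on at least two of the $N$ curves
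$\{(t,x(t),x'(t)):t\in\R\}$. Suppose there are $n>0$ such points. As long as
some curve contains fewer than $n/N$ of the remaining points, delete it
together with those points. We are left with a nonempty set $Y$ of points.
Each lies on two remaining curves, and each remaining curve contains at least
$n/N$ of them.

Let $D$ be the least degree of a nonzero polynomial vanishing on $Y$. Counting
coefficients gives $D\lesssim n^{1/3}$, so it suffices to show that
$n/N\le2D$. Suppose not. Then any $F(t,u,v)$ of degree at most $D$ that
vanishes on $Y$ vanishes on every remaining curve, and differentiating along
the curve gives $F_t+vF_u+x''F_v=0$ there. Two curves through a common point
have different values of $x''$. Hence $F_v$ and $G=F_t+vF_u$ vanish on $Y$,
and $F_v\equiv0$ by the minimality of $D$. The same reasoning applies to $G$
and gives $F_u=G_v\equiv0$. Then $F_t=G$ vanishes on $Y$, so $F_t\equiv0$ as
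well. Thus $F$ is constant, hence zero, contrary to the definition of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective
equidistribution for random walks on some homogeneous spaces},
arXiv:2409.03300.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$
decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{C} M. Christ, \emph{On the restriction of the Fourier transform to
curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc.
\textbf{287} (1985), 223--238.

\bibitem{CE} M. Christ and M. B. Erdo\u{g}an, \emph{Mixed norm estimates for a
restricted X-ray transform}, J. Anal. Math. \textbf{87} (2002), 187--198.

\bibitem{ESZ} J. S. Ellenberg, J. Solymosi and J. Zahl, \emph{New bounds on
curve tangencies and orthogonalities}, Discrete Anal. (2016), Paper No.~18.

\bibitem{GS} A. Greenleaf and A. Seeger, \emph{Fourier integral operators with
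fold singularities}, J. Reine Angew. Math. \textbf{455} (1994), 35--56.

\bibitem{L} D. N. Lehmer, \emph{Asymptotic evaluation of certain totient
sums}, Amer. J. Math. \textbf{22} (1900), 293--335.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math.
Soc., Providence, RI, 2001.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the
isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949),
961--962.

\bibitem{MO} D. Maldague and A. Ortiz, \emph{Tangency counting for well-spaced
circles}, arXiv:2504.14118.

\bibitem{S} W. Schlag, \emph{On continuum incidence problems related to
harmonic analysis}, J. Funct. Anal. \textbf{201} (2003), 480--521.

\bibitem{W99} T. Wolff, \emph{Recent work connected with the Kakeya problem},
Prospects in Mathematics (Princeton, NJ, 1996), Amer. Math. Soc., 1999,
129--162.

\bibitem{W00} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for
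large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\bibitem{X} X. Xie, \emph{Falconer estimate for circular and cinematic
Furstenberg problem}, arXiv:2610.35213.

\end{thebibliography}

\end{document}
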